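\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ot}{\widetilde O}
\newcommand{\pmax}{p_{\max}}
\newcommand{\dmax}{d_{\max}}
\DeclareMathOperator{\pref}{pref}
\title{Minimizing Tardy Processing Time \\ in Time Subquadratic in the Largest Job}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the single-machine scheduling problem in which the total processing time of the tardy jobs is to be minimized. In terms of the sum $P$ of all processing times, the $\Ot(P^{7/5})$ bound of Schieber and Sitaraman has been lowered to $\Ot(P)$ by Fischer and Wennmann. In terms of the largest processing time $\pmax$, the best published bound is $\Ot(n+\pmax^3)$, due to Klein, Polak and Rohwedder. We give a randomized algorithm with running time $\Ot(n)+\pmax^{7/4+o(1)}$. It keeps only $\pmax^{1+o(1)}$ states of the Lawler--Moore dynamic program for most of the computation, and applies most jobs to only a few of them. We also show that an exponent below $3/2$ would allow the minimum witnesses of a Boolean convolution to be verified faster than they are known to be computable.
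\end{abstract}

\section{Introduction}
\label{sec:intro}
In the Minimum Tardy Processing Time (MTPT) problem, written $1||\sum p_jU_j$, one machine has to run $n$ jobs without preemption. Job $j$ takes $p_j$ units of time and is due at time $d_j$, both positive integers. A job that finishes late is charged its processing time, and we seek the smallest possible total charge. We write $P=\sum_j p_j$, $\pmax=\max_j p_j$ and $\dmax=\max_j d_j$.

With a common due date the problem is Subset Sum, so it is NP-hard and the interest lies in pseudopolynomial algorithms. The dynamic program of Lawler and Moore~\cite{LM} takes $O(nP)$ time. Algorithms based on skewed convolution gave\footnote{$\Ot(\cdot)$ suppresses polylogarithmic factors. We work on a word RAM.} $\Ot(P^{7/4})$~\cite{BFHSW} and $\Ot(P^{5/3})$~\cite{KPR}, and Schieber and Sitaraman~\cite{SS} reached $\Ot(P^{7/5})$ by bundling jobs. Fischer and Wennmann~\cite{FW} then obtained $\Ot(P)$. Under the Strong Exponential Time Hypothesis this exponent cannot be lowered~\cite{ABHS}.

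What remains is the dependence on $\pmax$, which can be $n$ times smaller than $P$. Klein, Polak and Rohwedder~\cite{KPR} gave an $\Ot(n+\pmax^3)$ time algorithm, and Fischer and Wennmann asked whether $\Ot(n+\dmax)$ or even $\Ot(n+\pmax)$ is possible. Subset Sum has recently been solved in $O(n+\pmax^{1+o(1)})$ time~\cite{CMZ,JM}, but these algorithms do not handle due dates. Jansen, Schumacher and Wambsganz~\cite{JSW} obtain $\Ot(n+\dmax^2)$, even with arbitrary weights. A preprint of Stoian~\cite{St} announces $\Ot(n+\dmax)$; the later journal version of~\cite{FW} still lists that bound as open, and we do not use it. The reduction in~\cite{KPR} leaves due dates of order $\pmax^2$, so even that bound would lead only to a quadratic dependence on $\pmax$.

We show that the optimal value of MTPT can be computed with high probability in expected time
\[
\Ot(n)+\pmax^{7/4+o(1)}
\]
(Theorem~\ref{thm:main} and Lemma~\ref{lem:time}). For example, on $\Theta(\pmax)$ jobs of size $\Theta(\pmax)$ the running time is $P^{7/8+o(1)}$. We do not reach $\Ot(n+\pmax)$. We do show that any exponent below $3/2$ requires progress on a convolution problem (Proposition~\ref{prop:barrier}).

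The algorithm rests on the following observation. If the later jobs that a solution leaves tardy contain many disjoint sets of total size $q$, then a state of the dynamic program is useless once a somewhat smaller state in its residue class modulo $q$ is reachable. Tables of smallest values per residue are classical for coin problems~\cite{Ni}. We find $q$ through the sunflower lemma, which Erd\H{o}s and S\'ark\"ozy~\cite{ES} applied to subset sums. From~\cite{SS} we take the idea of bundling jobs and treating states far from the due dates separately. To avoid applying each job to each state we adapt witness propagation, due to Deng, Mao and Zhong~\cite{DMZ} and developed for 0-1 Knapsack by Jin~\cite{Jin}. The input is first thinned out by exchange arguments in the manner of~\cite{KPR} and of Chen, Lian, Mao and Zhang~\cite{CLMZ}.

Section~\ref{sec:prelim} fixes notation and states the known results that we use. Section~\ref{sec:alg} presents the algorithm, and Section~\ref{sec:concl} discusses the remaining gap.

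\section{Preliminaries}
\label{sec:prelim}
Let $p=\pmax$. We call $p_j$ the \emph{size} of job $j$ and write $p(X)$ for the total size of a set $X$ of jobs. For a sequence of jobs, $P_{>j}$ is the total size of those after the $j$-th. For sets of integers, $X\oplus Y=\{x+y:x\in X,y\in Y\}$ and $\pref(X,t)=\{x\in X:x\le t\}$. A sumset of subsets of $[0,R]$ is computed by FFT in $\Ot(R)$ time. All subset sums up to $R$ of $n$ positive integers are computed deterministically in $\Ot(n+R)$ time~\cite{Chan}. We split $b$ jobs of equal size into $O(\log(b+1))$ \emph{groups} of $1,2,4,\ldots$ jobs and a remainder, so that every number of jobs from $0$ to $b$ is attained by a union of groups.

An \emph{instance} consists of a sequence of jobs with sizes $p_1,\ldots,p_n\le p$, integer \emph{caps} $c_0,\ldots,c_n$, and finite sets of integers $S$ and $T$. A \emph{walk} is a sequence $y_0,\ldots,y_n$ with
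\[
y_0\in S,\qquad y_j-y_{j-1}\in\{0,p_j\},\qquad y_j\le c_j\quad\text{for all } j .
\]
It \emph{takes} job $j$ if $y_j>y_{j-1}$ and \emph{skips} it otherwise. It is a \emph{solution} if $y_n\in T$. The \emph{length} of the instance is its total job size, and its \emph{width} is the larger of the diameters of $S$ and $T$. On-time jobs can be run in order of due date~\cite{LM}. Hence, if $d_1\le\cdots\le d_n$, $d_0=0$, $c_j=d_j$ and $S=\{0\}$, the walks are exactly the sets of jobs that can all be on time.

The sequence $y_j+P_{>j}$, read from $j=n$ down to $0$, increases by $p_j$ exactly when $y$ skips job $j$. Solutions therefore correspond to solutions of the \emph{mirror} instance, which has the reversed job order, caps $c_j+P_{>j}$, start set $T$ and end set $S\oplus\{P_{>0}\}$. Mirroring interchanges taken and skipped jobs. To \emph{delete} job $j$, we remove it and replace $c_{j-1},c_j$ by their minimum. This keeps exactly the solutions that skip $j$. Deleting it in the mirror keeps exactly those that take it. We translate $S$, $T$ and the caps together whenever convenient.

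A \emph{stretch of height $R$} is a sequence of jobs with $S\subseteq[0,c_0]$ and $c_0\le\cdots\le c_n\le R$. Any run of consecutive jobs with nonnegative start values can be put in this form: replace each cap by the minimum of itself, the later caps of the run and $\lfloor R\rfloor$, and drop the start values above $c_0$. Since walks are nondecreasing, only walks that exceed $R$ are lost. The values reachable after $j$ jobs of a stretch are
\[
S_0=S,\qquad S_j=\pref(S_{j-1}\oplus\{0,p_j\},c_j),
\]
and $S_{j-1}\subseteq S_j$.

\begin{lemma}[Fischer and Wennmann~\cite{FW}]\label{lem:fw}
For a stretch of height $R$ and length $W$, the set $S_n$ can be computed deterministically in $\Ot(R+W)$ time.
\end{lemma}
The statement in~\cite{FW} has $S=\{0\}$, but their sum-cap data structure accepts any initial set and spends polylogarithmic time per job and per inserted value. Each value is inserted permanently at most once, and job $j$ inserts at most $p_j$ values above $c_j$. This gives the form above.

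Lemma~\ref{lem:fw} solves MTPT in $\Ot(n)$ time when $p$ is bounded, so we assume that $p$ is sufficiently large. \emph{With high probability} (w.h.p.) means with probability at least $1-p^{-2}$.

\begin{lemma}[Bringmann and Wellnitz~\cite{BW}]\label{lem:bw}
There is an $L=O(\log^3p)$ with the following property. Let $A$ be a multiset of at most $p^2$ integers in $[1,p]$ with sum $\Sigma$ and largest multiplicity $\nu$, and let $\tau=\nu\Sigma/|A|^2$. If $|A|^2\ge L\nu p$, then for some positive integer $d\le4\tau$ every multiple of $d$ in $[Lp\tau,\Sigma/2]$ is a subset sum of $A$.
\end{lemma}
This combines Theorems 4.1 and 4.2 of~\cite{BW}. The first provides $d$, with the multiples of $d$ in $A$ making up at least three quarters of both $|A|$ and $\Sigma$. By the second, their subset sums include every multiple of $d$ except within $O(p\tau\log p)$ of the two ends of their range.

Finally, the sunflower lemma of Erd\H{o}s and Rado~\cite{ER} states that among more than $r!H^r$ distinct $r$-element sets there are $H+1$ whose pairwise intersections are all equal.

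\section{The Algorithm}
\label{sec:alg}
We first give procedures for crossing a stretch. We then cut the input into stretches to which they apply and a central part, the core, which is solved recursively.

\subsection{Stretches of small height}

\begin{lemma}\label{lem:low}
For a stretch of height $R$ with $n$ jobs, $S_n$ can be computed deterministically in $\Ot(n+R\sqrt n)$ time.
\end{lemma}
\begin{proof}
Process the jobs in blocks of $\lceil\sqrt n\rceil$. For a block $i+1,\ldots,k$, let $Z$ be its set of subset sums up to $R$, and compute $C=\pref(S_i\oplus Z,c_k)\setminus S_i$. Since $S_k\setminus S_i\subseteq C$, we obtain $S_k$ by evaluating the recurrence only at the elements of $C$, in $O(|C|\sqrt n)$ time. An element of $C$ that is at most $c_i$ belongs to $S_k$ and is in no later set $C$. The other elements lie in $(c_i,c_k]$. Thus the sets $C$ have total size $O(R)$.
\end{proof}

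\begin{corollary}
MTPT can be solved deterministically in $\Ot(n+\dmax^{3/2})$ time.
\end{corollary}
\begin{proof}
Of the jobs of size $a$, only the last $\lfloor\dmax/a\rfloor$ need be considered for being on time. This leaves $\Ot(\dmax)$ jobs.
\end{proof}

\subsection{Pruning by residues}

Fix a stretch of height $R$ and length $W$, and positive integers $q$ and $H$. An element $s$ of a set $Z$ is \emph{primitive} in $Z$ if none of $s-q,\ldots,s-Hq$ lies in $Z$. The \emph{class} of $s\in[0,R]$ is the pair $(s\bmod q,\lfloor s/(Hq)\rfloor)$. There are $N=gq$ classes, where $g=\lfloor R/(Hq)\rfloor+1$. A primitive element of $Z$ is the smallest element of $Z$ in its class.

Suppose also that every size $a$ has an integer \emph{threshold} $\theta_a\ge1$. Size $a$ is \emph{heavy} in a set of jobs if the set has at least $\theta_a$ jobs of that size. Let $n_a$ be the number of jobs of size $a$ in the stretch, and put
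\[
F=\sum_a\min\{n_a,\theta_a\}.
\]
Let $h\ge1$ bound the number of heavy sizes in any set of these jobs of total size at most $R$.

\begin{lemma}\label{lem:prune}
For any $\ell\ge p$, a subset of $S_n$ that has at most $N$ elements and contains all primitive elements of $S_n$ can be computed in expected time
\[
\Ot\bigl(|S|+n+NF+Nh\,(1+(W+R)/\ell)+gh\ell\bigr).
\]
\end{lemma}
\begin{proof}
We maintain a table with at most one \emph{record} per class. A record has a value $s$ and a \emph{witness}, which is the set of jobs taken by some walk that reaches $s$. We store the number of witness jobs of each size in a persistent search tree, and the heavy sizes in a persistent list. Extending a witness by jobs of one size then costs $\Ot(1)$. The records are also kept in a search tree ordered by value. Initially the table holds the smallest element of $S$ in each class, with an empty witness.

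To \emph{offer} jobs of total size $w$ to a record of value $s$ is to form the extended record of value $s+w$, and to store it if its class is empty or holds a larger value. A job or group is offered only to records that were present before its turn began.

Cut the jobs greedily into \emph{bundles}, maximal runs with total size at most $\ell$ whose caps differ by at most $\ell$. There are at most $1+(2W+R)/\ell$ bundles. For a bundle $i+1,\ldots,k$, let $t=c_{i+1}-\ell$. We run the following two passes on separate copies of the table, and then keep the smaller record in each class.

\smallskip
\noindent\textbf{Low pass.} For every size $a$, split the $b_a$ jobs of that size in the bundle into groups. Process all the groups in uniformly random order. The \emph{origin} of a record is its ancestor at the start of the pass. A group of jobs of size $a$, with total size $w$, is offered to a record of value $s$ if $s+w\le t$ and one of the following holds.
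\begin{itemize}
\item[(L1)] Fewer than $\theta_a+b_a$ jobs of size $a$ before the bundle have cap at least $s+w$.
\item[(L2)] Size $a$ is heavy in the witness of the origin.
\end{itemize}
\noindent\textbf{High pass.} Process the jobs of the bundle in order. Job $j$, of size $a$, is offered to a record of value $s$ if $t-\ell<s\le c_j-a$ and one of the following holds.
\begin{itemize}
\item[(H1)] Fewer than $\theta_a$ jobs of size $a$ before $j$ have cap at least $s+a$.
\item[(H2)] Size $a$ is heavy in the witness, and $j$ is the first job of size $a$ in this pass whose turn begins with the record present.
\end{itemize}

\noindent\textbf{Correctness.} We use the following fact.
\begin{itemize}
\item[$(*)$] Suppose that a walk reaches $s$ after $j$ jobs, and that it skips a set $V$ of these jobs whose caps are all at least $s+p(V)$. Then $s+p(V)\in S_j$.
\end{itemize}
Indeed, taking $V$ as well changes nothing before the first job of $V$, and from there on all caps are at least $s+p(V)$.

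Assume that before the bundle the table is contained in $S_i$ and contains its primitive elements. For the low pass, let $w_r$ be the total size of the $r$-th group, $Z_0=\pref(S_i,t)$ and $Z_r=\pref(Z_{r-1}\oplus\{0,w_r\},t)$. The last of these sets is $\pref(S_k,t)$. After $r$ groups, all stored values up to $t$ lie in $Z_r$. We show by induction that every primitive $s'\in Z_r$ is stored.

If $s'\in Z_{r-1}$, then it is primitive there, so it was stored, and it cannot be displaced. Otherwise $s=s'-w_r$ lies in $Z_{r-1}$. It is primitive there, because $s-mq\in Z_{r-1}$ with $1\le m\le H$ would give $s'-mq\in Z_r$. So $s$ is stored; let its origin have value $\sigma\le s$. If both (L1) and (L2) fail, the origin skips at least $b_a$ jobs of size $a$ that precede the bundle and have cap at least $s'$. Then $\sigma+w_r\in Z_0$ by $(*)$. Adding the groups that led from $\sigma$ to $s$ gives $s'\in Z_{r-1}$, a contradiction. Hence the offer is made and $s'$ is stored.

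In the high pass, the table after job $j$ is contained in $S_j$. We show by induction that it contains every primitive $s'\in S_j$ with $s'>t-\ell+p_{i+1}+\cdots+p_j$. As before we may assume $s'\notin S_{j-1}$, and then $s=s'-a$ is primitive in $S_{j-1}$ and is stored. By $(*)$, its witness contains every job of size $a$ before $j$ with cap at least $s'$. If (H1) fails, there are at least $\theta_a$ such jobs, and they include the last job of size $a$ before $j$. Hence (H2) holds, and in either case $s'$ is stored.

The low pass thus finds the primitive elements of $S_k$ up to $t$, and the high pass finds those above $t$. All of them survive the merge.

\smallskip
\noindent\textbf{Running time.} Copying and merging cost $\Ot(N)$ per bundle. The value of a class never increases within a pass, and in a later bundle it is at most every value that the class held in an earlier one. The records that receive an offer under (L1) or (H1) form an interval of values, so they can be listed in $\Ot(1)$ time each.

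\emph{Rule (H1).} Fix a class and a size $a$, and let $j$ be the first job of that size offered to the class. From then on the value $s$ of the class satisfies $s+a\le c_j$, so $j$ and all later jobs of size $a$ are counted in (H1). There are therefore at most $\min\{n_a,\theta_a\}$ such offers, and at most $NF$ overall.

\emph{Rule (L1).} Fix a class and a size $a$. Consider the bundles in which the class receives such an offer, and let $b^{(1)},b^{(2)},\ldots$ be their numbers of jobs of size $a$. Let $c$ be the first cap in the first of these bundles. In all later bundles the class has value $s\le c-\ell$, so $s+w\le c$. Rule (L1) therefore implies
\[
x_r:=b^{(1)}+\cdots+b^{(r-1)}<\theta_a+b^{(r)} .
\]
Once $x_r\ge2\theta_a$, this gives $x_{r+1}\ge\frac32x_r$. So there are $\Ot(\min\{n_a,\theta_a\})$ such bundles. Each has $\Ot(1)$ groups of jobs of size $a$, which gives $\Ot(NF)$ offers overall.

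\emph{Rule (L2).} At the start of a pass, list for each record the $\Ot(h)$ groups of its heavy sizes, in the chosen order. A descendant shares the list of its origin. Each stored record waits in a bucket belonging to the next group on its list. Let $G$ be the number of groups. The table before step $r$ depends only on the first $r-1$ groups, and the $r$-th group is uniform among the other $G-r+1$. Its bucket thus has expected size $\Ot(Nh)/(G-r+1)$. Summing over $r$ gives $\Ot(Nh)$ per bundle.

\emph{Rule (H2).} Each record present at the start of a high pass, or stored during it, is registered with the next job in the bundle of each of its heavy sizes. This costs $\Ot(h)$ per record. Suppose that a class first gets a new record in a high pass in a bundle with first cap $c$. That value is at most $c+\ell$. All its later new values in high passes exceed $c-2\ell$, and they decrease in steps of at least $q$. Hence at most $N(3\ell/q+1)=3g\ell+N$ records are stored in all high passes together. Adding up these bounds proves the lemma.
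\end{proof}

\subsection{Choosing the modulus}

Call a stretch of height $R$ \emph{tame} if it has $\Ot(p)$ jobs, $p^{5/4}\le R=\Ot(p^2)$, $|S|=\Ot(p^{7/4})$, and it comes with thresholds for which $F=\Ot(p^{3/4})$ and $h=\Ot(p^{1/4})$.

\begin{lemma}\label{lem:filter}
Let $K$ be a constant. Suppose that the first $k$ jobs of an instance with $\Ot(p)$ jobs form a tame stretch of height $R$, and that the other jobs have total size at most $KR$. In expected time $p^{7/4+o(1)}$ we can compute a set $Y\subseteq S_k$ of size at most $p^{1+o(1)}$ with the following property. Fix a walk $y$ that minimizes $y_k$ among the walks with the same final value. If the jobs after job $k$ that it skips have total size at least $R/K$, then $y_k\in Y$ w.h.p.
\end{lemma}
\begin{proof}
Let $X$ be the set of jobs after job $k$, and let $U\subseteq X$ be those that $y$ skips. Call a pair $(q,H)$ \emph{good} if $U$ contains $H$ disjoint sets of total size $q$ each. For a good pair, $y_k$ is primitive in $S_k$. Otherwise we could reach $y_k-mq$ for some $1\le m\le H$, and continue as $y$ does while also taking $m$ of these sets. From index $k$ on this walk is nowhere above $y$, and it has the same final value, contrary to the choice of $y$.

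To find a good pair, let $\lambda=1+\log_2p$ and $r=\lceil\sqrt{\log_2p}\,\rceil$. For a power of two $x\le p$, let $X_x$ be the jobs of $X$ with size in $[x,2x)$, and let $U_x=U\cap X_x$. Put
\[
m_x=\frac{R}{2K\lambda x},\qquad H_x=\Bigl\lfloor\frac{m_x}{r^2(2rp)^{1/r}}\Bigr\rfloor .
\]
Since $R\ge p^{5/4}$, we have $m_x\ge2r$, $H_x\ge1$ and $xH_x\ge R/p^{o(1)}$. Also $|X_x|\le KR/x$, and $|U_x|\ge m_x$ for some $x$. Fix this $x$.

Call an $r$-element subset of $U_x$ \emph{bad} if it has no nonempty subset $V$ for which $(p(V),H_x)$ is good. Bad sets of the same total size contain no sunflower with $H_x+1$ members, because removing the common part would leave disjoint nonempty sets of equal total size. The number of bad sets is therefore at most
\[
rp\cdot r!\,H_x^r\le\tfrac12(m_x/r)^r\le\tfrac12\binom{|U_x|}{r}.
\]
A random $r$-element subset of $X_x$ lies in $U_x$ with probability at least $(4K^2\lambda)^{-r}=p^{-o(1)}$, and is then not bad with probability at least $1/2$.

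For every $x$ with $|X_x|\ge r$, draw $p^{o(1)}$ such subsets, and list $(p(V),H_x)$ for all their nonempty subsets $V$. The list has $p^{o(1)}$ pairs, and w.h.p.\ one of them is good. Each listed pair has $x\le q\le rp$, so $g=p^{o(1)}$ and $N\le p^{1+o(1)}$. Apply Lemma~\ref{lem:prune} to every pair with $\ell=p^{3/2}$, and let $Y$ be the union of the outputs. By tameness each application takes expected time $p^{7/4+o(1)}$.
\end{proof}

The \emph{tail} of a stretch of height $R$ is its shortest suffix of total size at least $2R$, or the whole stretch if there is none. Its total size is less than $2R+p$.

\begin{corollary}\label{cor:tail}
Let a tame stretch have tail $i+1,\ldots,n$. In expected time $p^{7/4+o(1)}$ we can compute a set $S'\subseteq S_i$ of size $\Ot(p^{7/4})$ such that any fixed $s\in S_n$ is w.h.p.\ reachable from $S'$ through the tail.
\end{corollary}
\begin{proof}
If $i=0$, take $S'=S$. Otherwise every walk skips jobs of total size at least $R$ in the tail. Use Lemma~\ref{lem:filter} with $k=i$ and $K=3$, for a walk to $s$ that minimizes $y_i$.
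\end{proof}

\subsection{Phases and the core}

We now turn to the MTPT input, sorted by due date. No walk ends above $v^*=\min_{0\le j\le n}(d_j+P_{>j})$. Let $k$ be the smallest index with $P_{>k}\le v^*$. Taking exactly the jobs after $k$ is a walk, since $P_{>k}-P_{>j}\le v^*-P_{>j}\le d_j$. Moreover $P_{>k}>v^*-p$. By binary search it suffices to decide, for $O(\log p)$ values $v\in[P_{>k},v^*]$, whether the instance with $T=\{v,\ldots,v^*\}$ has a solution.

Suppose that it does. Fix a solution that maximizes $\sum j\,p_j$ over the taken jobs, and call it \emph{canonical}. It has the following property, which is invariant under mirroring.
\begin{itemize}
\item[(E)] No nonempty set of taken jobs entirely precedes a set of skipped jobs of the same total size.
\end{itemize}
Indeed, interchanging two such sets would raise no $y_j$, keep $y_n$, and increase the sum. In particular, among jobs of equal size the taken ones come last.

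Let $\alpha$ be the total size taken among jobs $1,\ldots,k$, and let $\beta$ be the total size skipped after job $k$. Then $0\le\alpha-\beta<p$. Fewer than $2p$ jobs contribute to $\alpha$ and $\beta$ together, by a standard argument~\cite{EW,KPR}. Add up their signed sizes, choosing a positive term when the sum is at most $0$ and a negative one otherwise, for as long as possible, and then add the remaining terms. All partial sums lie in $(-p,p]$, and they are distinct by (E).

For a set $X$ of jobs, let $M_X(x,\mu)$ be the number of sizes $a\le x$ that occur at least $\mu$ times in $X$. Let $\Lambda=4(L+4)$, with $L$ as in Lemma~\ref{lem:bw}. Call $X$ \emph{$D$-sparse} if
\begin{equation}\label{eq:sparse}
M_X(x,\mu)\le\Lambda\bigl(\sqrt{p/\mu}+px/D\bigr)\qquad\text{for all $x>0$ and $\mu\in\{1,\ldots,2p\}$.}
\end{equation}
Sparsity passes to subsets and to smaller $D$, and every set is $p$-sparse. It can be tested in $\Ot(|X|)$ time by listing, for each $\mu$, the sizes that occur at least $\mu$ times in increasing order.

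\begin{lemma}\label{lem:sparse}
If the canonical solution takes total size at least $D$ before the first job of $X$ and skips total size at least $D$ after the last job of $X$, then $X$ is $D$-sparse.
\end{lemma}
\begin{proof}
Suppose that $M=M_X(x,\mu)$ violates~\eqref{eq:sparse}, and let $\nu=\lceil\mu/2\rceil$. Each of these $M$ sizes has $\nu$ taken jobs or $\nu$ skipped jobs in $X$. By mirroring, assume that $M'\ge M/2$ sizes have $\nu$ skipped jobs. Let $A$ consist of exactly $\nu$ skipped jobs of each of these sizes. Then $|A|^2/\nu=M'^2\nu\ge\Lambda^2p/8\ge Lp$, so Lemma~\ref{lem:bw} provides some $d\le4\tau$. Since $\tau\le x/M'$, we have
\[
\Sigma/2=\tau|A|^2/(2\nu)\ge(L+4)p\tau,\qquad D\ge\Lambda px/M\ge\Lambda p\tau/2\ge(L+4)p\tau .
\]
Any $d$ jobs contain a nonempty subset whose total size is divisible by $d$, and this size is at most $dp\le4p\tau$. Collect such subsets from the taken jobs before $X$ until their total size first reaches $Lp\tau$. By the bound on $D$, at least $d$ jobs are available at every step. The total is a multiple of $d$ in $[Lp\tau,\Sigma/2]$, hence a subset sum of $A$. This contradicts (E).
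\end{proof}

\begin{lemma}\label{lem:phases}
In $\Ot(n)$ time we can cut jobs $1,\ldots,k$ into $O(\log p)$ consecutive \emph{phases}, indexed in order by $D=p,2p,4p,\ldots$, and delete some jobs, so that the following hold.
\begin{enumerate}
\item[(i)] The canonical solution skips all deleted jobs, and takes total size at most $3D$ up to the end of phase $D$.
\item[(ii)] Phase $D$ is $D$-sparse and has $\Ot(p)$ jobs.
\end{enumerate}
The same holds for jobs $n,\ldots,k+1$ in the mirror.
\end{lemma}
\begin{proof}
Let $D$ run up to its first value that is at least $p^2$. Let $E_D$ be the longest $D$-sparse suffix of $1,\ldots,k$, found by binary search, and put $E_{2D}=\emptyset$ for the last $D$. Phase $D$ is $E_D\setminus E_{2D}$; it may be empty.

Suppose that $D$ is not last and that job $j$ immediately precedes $E_{2D}$. Then $\{j,\ldots,k\}$ is not $2D$-sparse. By Lemma~\ref{lem:sparse}, either less than $2D$ is taken before $j$, or $\beta<2D$ and so $\alpha<2D+p$. In both cases at most $3D$ is taken up to job $j$. For the last phase, $\alpha\le2p^2\le3D$.

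In phase $D$ keep only the last $\min\{2p,\lfloor3D/a\rfloor\}$ jobs of each size $a$. The canonical solution skips the others. A size that now occurs at least $\mu$ times is at most $3D/\mu$. So the number of jobs left in the phase is at most $\sum_{\mu\le2p}\Lambda(\sqrt{p/\mu}+3p/\mu)=\Ot(p)$. In the mirror the argument is the same, with $\alpha$ and $\beta$ interchanged.
\end{proof}

The \emph{core} consists of the phases with $D\ge p^{7/4}$ on both sides. It is a run of $\Ot(p)$ consecutive remaining jobs and a union of two $p^{7/4}$-sparse sets.

\begin{lemma}\label{lem:tame}
There are thresholds with $F=\Ot(p^{3/4})$ and $h=\Ot(p^{1/4})$ for every phase $D$ with $p^{5/4}\le D<p^{7/4}$ at height $4D$. For the core the same bounds hold at every height with $\theta_a=\lceil\sqrt p\rceil$, and the core has $\Ot(\sqrt p)$ distinct sizes.
\end{lemma}
\begin{proof}
Let $X$ be $D$-sparse with $D\ge p^{5/4}$, and put $\theta_a=\lceil\min\{\sqrt p,\,D/(ap^{1/4})\}\rceil$. If $\theta_a\ge\mu\ge2$, then $a<D/((\mu-1)p^{1/4})$. Hence~\eqref{eq:sparse} gives
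\[
F\le\Lambda\Bigl(\sqrt p+\frac{p^2}{D}\Bigr)+\sum_{\mu=2}^{\lceil\sqrt p\rceil}\Lambda\Bigl(\sqrt{p/\mu}+\frac{p^{3/4}}{\mu-1}\Bigr)=\Ot(p^{3/4}).
\]
A heavy size $a\ge D/p^{3/4}$ contributes at least $D/p^{1/4}$ to the total size, so at height $4D$ there are at most $4p^{1/4}$ of them. The number of smaller heavy sizes is at most $M_X(D/p^{3/4},\lceil\sqrt p\rceil)\le2\Lambda p^{1/4}$.

For $D=p^{7/4}$ all thresholds equal $\lceil\sqrt p\rceil$, and the bound on $F$ applies to each of the two parts of the core. A size that occurs at least $\sqrt p$ times in the core occurs at least $\sqrt p/2$ times in one part. The last two claims thus follow from~\eqref{eq:sparse} with $x=p$, taking $\mu=\lceil\sqrt p/2\rceil$ and $\mu=1$.
\end{proof}

\subsection{Solving the core}

A \emph{core instance} is an instance whose jobs are a run of the core, and which has $|S|,|T|=\Ot(p^{7/4})$. In this subsection $F$ and $h$ refer to the whole core. Let $W_0=270pF+1350p^{7/4}=\Ot(p^{7/4})$.

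\begin{lemma}\label{lem:free}
If caps are ignored, a core instance of length $W\ge2pF$ and width at most $W$ can be decided in $\Ot(p^{7/4})$ time.
\end{lemma}
\begin{proof}
Sizes that are not heavy in the core contribute at most $pF\le W/2$ to the length. So some size $a$ occurs $\nu\ge W/(2hp)$ times in the instance. Start with $Z=S\oplus\{0,a,\ldots,\nu a\}$. Split the other jobs into $\Ot(\sqrt p)$ groups, and for each group, of total size $w$, replace $Z$ by $Z\oplus\{0,w\}$.

Store $Z$ as the list of its maximal arithmetic progressions with difference $a$. These are disjoint, each has more than $\nu$ terms, and $Z$ has diameter at most $2W$. So there are $O(hp)=\Ot(p^{5/4})$ of them. Each group is handled in $\Ot(p^{5/4})$ time by shifting, sorting and merging. Finally, look up every element of $T$ in $Z$.
\end{proof}

\begin{lemma}\label{lem:narrow}
Consider a core instance of length $W\ge W_0$ and width at most $u$, where $W/1350\le u\le W/50$. In expected time $p^{7/4+o(1)}$ we can either certify that it has a solution, or produce a core instance on a run of its jobs, with the same caps, such that:
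\begin{enumerate}
\item[(i)] its length is in $[10u,22u]$ and its width is at most $5u$;
\item[(ii)] it has a solution only if the given instance has one, and the converse holds w.h.p.;
\item[(iii)] even if caps are ignored, all its solutions satisfy $y_j\le\min S+27u$ and $y_j+P_{>j}\le\min T+27u$, where $S$, $T$ and $P_{>j}$ refer to the given instance.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the index $k$ for which $P_{>k}$ is closest to $\min T-\min S$. View the first $k$ jobs as a stretch of height $2W$, measured from $\min S$; this loses no walk. The stretch is tame by Lemma~\ref{lem:tame}. Apply Lemma~\ref{lem:filter} to it with $K=2700$, and do the same for the other jobs in the mirror. If the two outputs describe a common value of $y_k$, we have certified a solution.

Otherwise view the first $k$ jobs as a stretch of height $5u$ and apply Corollary~\ref{cor:tail}, and again do the same in the mirror. The new instance consists of the two tails, with the two computed sets as start and end sets. Each tail has total size at most $11u$, and at least one has total size at least $10u$, which gives (i). The new start values are at most $\min S+5u$ and the length is at most $22u$. This and its mirror image give (iii). Every solution of the new instance extends to a solution of the given one.

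Now suppose that the given instance has a solution, and fix one that minimizes $y_k$. It also minimizes the mirror value $y_k+P_{>k}$. Let $\alpha$ be the total size it takes up to job $k$, and $\beta$ the total size it skips after job $k$. The difference $y_n-y_0$ is within $u$ of $\min T-\min S$ and within $p$ of some $P_{>j}$. By the choice of $k$,
\[
|\alpha-\beta|=|y_n-y_0-P_{>k}|\le2u+p\le3u .
\]
\textbf{Case 1:} $\alpha,\beta\ge u$. Then w.h.p.\ both applications of Lemma~\ref{lem:filter} find $y_k$, and a solution is certified.

\noindent\textbf{Case 2:} $\min\{\alpha,\beta\}<u$. Then $\alpha,\beta\le4u$, so both halves of the solution stay within height $5u$. By Corollary~\ref{cor:tail}, w.h.p.\ $y_k$ is reachable through each tail from the corresponding computed set. Joining the two walks gives a solution of the new instance.
\end{proof}

\begin{lemma}\label{lem:core}
A core instance of length $W$ and width at most $\max\{W,W_0\}$ can be decided in expected time $p^{7/4+o(1)}$. A positive answer is always correct, and a solution is missed with probability $O(p^{-2}\log p)$.
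\end{lemma}
\begin{proof}
If $W\le W_0$, use Lemma~\ref{lem:fw}. Otherwise remove from $S$ all values above $\min_jc_j$, and from $T$ all values above $\min_j(c_j+P_{>j})$. No solution uses them. Reject if either set is empty.

Let $u_1=W/50$ and $u_2=u_1/27$. The \emph{top} of $S$ consists of its elements that are at least $\max S-u_1$, and the top of $T$ is defined in the same way. Apply Lemma~\ref{lem:narrow} with $u=u_1$ to the instance restricted to the two tops. The resulting instance has length less than $W/2$ and width at most its length, and we solve it recursively.

To cover the other solutions, cut each of $S$ and $T$ into $O(1)$ pieces of diameter at most $u_2$, each inside the top or disjoint from it. For every pair of pieces that are not both inside the tops, apply Lemma~\ref{lem:narrow} with $u=u_2$. If the piece of $S$ is outside the top, then (iii) gives $y_j\le\max S\le c_j$. If the piece of $T$ is outside the top, it gives $y_j+P_{>j}\le\max T\le c_j+P_{>j}$. In both cases the caps of the resulting instance can be ignored. Its length is at least $W/135\ge2pF$ and at least its width, so Lemma~\ref{lem:free} decides it.

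We accept if any step finds a solution. There is only one recursive call, and the depth is $O(\log p)$. Every start or end set is a subset of an earlier one or has size at most $p^{1+o(1)}$. The bounds on time and error follow.
\end{proof}

\subsection{The complete algorithm}

Algorithm~\ref{alg:solve} combines the procedures above.

\begin{algorithm}[!ht]
\caption{\textsc{Solve}}\label{alg:solve}
\begin{algorithmic}[1]
\State Sort the jobs by due date, and compute $v^*$ and $k$.
\State Binary search for the largest $v\in(P_{>k},v^*]$ accepted by \textsc{Test}; if there is none, let $v=P_{>k}$.
\State Return $P-v$.
\Procedure{Test}{$v$}
  \State Form the instance with $S=\{0\}$, $T=\{v,\ldots,v^*\}$ and caps $d_j$.
  \State Compute the phases on both sides and delete jobs as in Lemma~\ref{lem:phases}.
  \For{the instance and then its mirror}
    \State Translate so that $\min S=0$.
    \For{$D=p,2p,4p,\ldots$ with $D<p^{7/4}$}
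      \State View phase $D$ as a stretch of height $4D$ with start set $S$.
      \If{$D<p^{5/4}$}
        \State Compute its final values by Lemma~\ref{lem:low}.
      \Else
        \State Apply Corollary~\ref{cor:tail}, and cross the tail by Lemma~\ref{lem:fw}.
      \EndIf
      \State Let $S$ be the set of final values found, and remove the phase.
    \EndFor
  \EndFor
  \State Decide the remaining core instance by Lemma~\ref{lem:core}.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:solve} returns the minimum tardy processing time with probability at least $1-1/\pmax$, and it never returns a smaller value.
\end{theorem}
\begin{proof}
Every value placed in a start set is reached by a walk, so \textsc{Test} accepts only instances that have a solution. Conversely, suppose that there is a solution, and consider the canonical one. By Lemma~\ref{lem:phases} it survives the deletions. On either side it starts below $p$ after the translation, so it stays within height $4D$ in phase $D$. The phases with $p^{5/4}\le D<p^{7/4}$ are tame by Lemmas~\ref{lem:phases} and~\ref{lem:tame}. Hence each phase retains the value of the canonical solution w.h.p.

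The core instance then has a solution. Its width is at most $4p^{7/4}\le W_0$, so Lemma~\ref{lem:core} applies. One test fails with probability $O(p^{-2}\log p)$, and there are $O(\log p)$ tests.
\end{proof}

Since the error is one-sided, it can be reduced further by returning the minimum of independent runs.

\begin{lemma}\label{lem:time}
The expected running time of Algorithm~\ref{alg:solve} is $\Ot(n)+\pmax^{7/4+o(1)}$.
\end{lemma}
\begin{proof}
Sorting and forming the phases take $\Ot(n)$ time. A phase with $D<p^{5/4}$ has $\Ot(p)$ jobs and costs $\Ot(D\sqrt p)=\Ot(p^{7/4})$. Any other phase outside the core costs $p^{7/4+o(1)}$ for Corollary~\ref{cor:tail} and $\Ot(D)=\Ot(p^{7/4})$ for its tail. The core costs $p^{7/4+o(1)}$. There are $O(\log p)$ phases in each of $O(\log p)$ tests.
\end{proof}

\section{Conclusions}
\label{sec:concl}
We have lowered the exponent of $\pmax$ for MTPT from $3$ to $7/4+o(1)$. We have neither proved nor refuted that $\Ot(n+\pmax)$ time suffices. The following reduction identifies an obstacle that is caused by the due dates.

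For $A,B\subseteq\{0,\ldots,N-1\}$ and $0\le s\le2N-2$, the \emph{minimum witness} of $s$ is the least $a\in A$ with $s-a\in B$, or $N$ if there is none. All minimum witnesses can be computed in $\Ot(N^{3/2})$ time~\cite{LP}. We know of no polynomially faster method, even for checking a proposed answer.

\begin{proposition}\label{prop:barrier}
Checking proposed minimum witnesses $w(0),\ldots,w(2N-2)\in\{0,\ldots,N\}$ reduces in $O(N)$ time to one MTPT input with $n,\pmax,\dmax=O(N)$.
\end{proposition}
\begin{proof}
We check directly that every $w(s)<N$ satisfies $w(s)\in A$ and $s-w(s)\in B$. It remains to decide whether $a<w(a+b)$ for some $a\in A$ and $b\in B$. Let $M=10N$ and create three kinds of jobs:
\begin{itemize}
\item for each $a\in A$, a job of size $M+a$ due at $2M-1$;
\item for each $s$, a job of size $2M-s$ due at $3M-s+w(s)-1$;
\item for each $b\in B$, a job of size $4M+b$ due at $7M$.
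\end{itemize}
No two jobs of one kind can both be on time. The total size of the on-time jobs is at most $7M$, and it equals $7M$ only if there is one job of each kind and $a+b=s$. In due date order, three such jobs are all on time exactly when $a<w(s)$. So the minimum tardy processing time is $P-7M$ if and only if a violating pair exists.
\end{proof}

Thus an $\Ot(n+\pmax^{\gamma})$ time algorithm with $\gamma\ge1$ would check minimum witnesses in $\Ot(N^\gamma)$ time. This is a barrier and not a lower bound from a standard hypothesis, and the recent algorithms for 3SUM and APSP~\cite{AV} show that such barriers can fall. The natural next questions are whether the exponent $3/2$ can be reached, and whether our algorithm can be made deterministic.

\end{document}
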